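\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\pf}{{\noindent \bf Proof: }}
\newcommand{\qed}{\hfill $\Box$}

\begin{document}

\title{A short proof of Diwan's theorem on subdivisions of maximal 3-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diwan showed that minimum degree at least $d$ forces a subdivision of some maximal
3-degenerate graph with $d+1$ vertices. We give a short, self-contained proof, by a
single induction along a maximum adjacency ordering.
\end{abstract}

\section{Introduction}

By a theorem of Dirac~\cite{D}, minimum degree 3 is enough to force a subdivision of
$K_4$, and by a theorem of Pelik\'an~\cite{P}, minimum degree 4 forces a subdivision of
$K_5$ with one edge removed. Mader~\cite{M1} proved that sufficiently large minimum
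degree forces a subdivision of $K_k$. The degree needed is of order $k^2$, as shown by
Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}.

One may instead fix the minimum degree $d$ and ask for a subdivision of a graph with
$d+1$ vertices, the most that $K_{d+1}$ allows. Mader~\cite{M2,M3} obtained $d-1$
triangles on a common edge, and Turner~\cite{T} obtained the wheel. Liu and
Yoo~\cite{LY} extended both results to a vertex joined to any graph of order $d$ and
maximum degree at most 2. These graphs have at most $2d$ edges. Diwan~\cite{Di} proved
that for $d\ge 2$ one can always obtain some maximal 3-degenerate graph of order $d+1$.
Such a graph has $3d-3$ edges, and the cases $d=3,4$ are the theorems of Dirac and
Pelik\'an. His proof uses Mader's reduction of a graph with an ordered clique. Five
lemmas describe this reduction and its effect on systems of paths, after which four
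families of configurations are analyzed in a simultaneous induction.

We prove Diwan's theorem with two simplifications. First, the clique reduction is
replaced by a greedy ordering of the vertices. There are then no systems of paths to
maintain, only vertex degrees, and one short lemma suffices. Second, the four families
are replaced by one statement, whose proof has three cases. The same statement covers
the start of the construction, so the theorem is just its special case with one root.

The idea of growing the subdivision from a set of terminals, with missing edges that
form a star and weights that increase along its leaves, is Diwan's. So is the exchange
of a leaf in Case~2 below. The orderings are those of Tarjan and Yannakakis~\cite{TY}
and Nagamochi and Ibaraki~\cite{NI}. Prei{\ss}er and Schmidt~\cite{PS} used a backward
sweep through such an ordering to construct internally disjoint paths, and our
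Lemma~\ref{split} is in the same spirit. No result of these papers is assumed.

\section{Notation}

Graphs are finite and simple. We write $N(x)$ for the set of neighbors of a vertex $x$,
and $\deg(x)$ for its degree, both taken in the graph called $G$. An edge is identified
with the set of its two endpoints.

A \emph{rooted graph} is a pair $(G,T)$, where $T$ is a nonempty independent set of
vertices of $G$, called \emph{terminals}. Let $H$ be a graph with $T\subseteq V(H)$. We
say that $(G,T)$ \emph{contains} $H$ if some subgraph of $G$ is a subdivision of $H$ in
which every terminal is the branch vertex corresponding to itself. In particular, no
terminal is an internal vertex of a path of the subdivision.

\section{Maximum adjacency orderings}

Let $v_1,\ldots,v_n$ be an ordering of the non-terminals of a rooted graph $(G,T)$, and
let $a_i(x)$ be the number of neighbors of $x$ among $v_1,\ldots,v_{i-1}$. We call it a
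\emph{maximum adjacency ordering}, or \emph{MA ordering}, if
\begin{equation}
\label{ma}
a_i(x)\le a_i(v_i)\quad\mbox{for all } 1\le i\le n \mbox{ and }
x\in\{v_{i+1},\ldots,v_n\}\cup T.
\end{equation}

When $n\ge1$, we always write $w=v_n$, $U=N(w)\cap T$ and $k=a_n(w)$. Since $T$ is
independent, the case $i=n$ of (\ref{ma}) says that
\begin{equation}
\label{last}
k\ge \deg(x) \mbox{ for } x\in T\setminus U, \qquad
k\ge \deg(x)-1 \mbox{ for } x\in U.
\end{equation}

To \emph{promote} $w$ is to delete the edges between $w$ and $U$ and make $w$ a
terminal. Its degree is then $k$. The remaining non-terminals are still in MA order if
we promote $w$, delete $w$, or delete a terminal or an edge at a terminal. Indeed, these
operations change no right side in (\ref{ma}) and increase no left side. We need one
more operation, which removes $w$ without lowering the degree of a given terminal.

\begin{lem}
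\label{split}
Let $v_1,\ldots,v_n$ be an MA ordering of $(G,T)$, and let $u\in U$ have degree at most
$k$. Then $w$ has a neighbor $v_j\notin N(u)$ such that $v_1,\ldots,v_{n-1}$ is an MA
ordering of $(G-w+uv_j,\,T)$.
\end{lem}

\pf
Among $v_1,\ldots,v_{n-1}$, the vertex $w$ has $k$ neighbors and $u$ has fewer. So we
may let $v_j$ be the \emph{last} of these vertices that is adjacent to $w$ but not to
$u$. The new edge affects (\ref{ma}) only for $x=u$ and $j<i<n$. For such an $i$, let
$s$ be the number of neighbors of $w$ among $v_i,\ldots,v_{n-1}$. By the choice of $j$,
all of them are adjacent to $u$. As $u$ has degree at most $k$ in the new graph, it has
at most $k-s=a_i(w)\le a_i(v_i)$ neighbors among $v_1,\ldots,v_{i-1}$ in that graph.
\qed

\section{Maximal 3-degenerate graphs}

An \emph{$r$-extension} of a graph is obtained by adding $r$ new vertices one at a time.
Each is joined to exactly three of the vertices already present, or to all of them if
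there are fewer than three. The \emph{maximal 3-degenerate graphs} of order $d+1$ are
the $d$-extensions of $K_1$.

\begin{thm}[Diwan~\cite{Di}]
\label{main}
Let $d\ge1$. If a graph has minimum degree at least $d$, then it has a subgraph that is
a subdivision of a maximal 3-degenerate graph of order $d+1$.
\end{thm}

\pf
We prove a more general claim, in which $r$ counts the branch vertices still to be found
and $F$ records the edges still missing between the terminals.

\medskip
\noindent{\bf Claim.} {\it Let $(G,T)$ be a rooted graph with an MA ordering
$v_1,\ldots,v_n$, and let $r\ge0$. Let $F$ be a graph with vertex set $T$ whose edges
$e_1,\ldots,e_t$, where $t\ge0$, have a common endpoint. Suppose that, in $G$,
\begin{itemize}
\item[$(*)$] every terminal has degree at least $r$, and both endpoints of $e_i$ have
degree at least $r+i$, for $1\le i\le t$.
\end{itemize}
Then $(G,T)$ contains an $r$-extension of $F$.}

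\medskip
To deduce the theorem, list the vertices of the given graph one at a time, always
choosing a vertex with the most neighbors among those already listed. Make the last
vertex the only terminal. The other vertices are then in MA order, and the claim applies
with $F=K_1$ and $r=d$.

We prove the claim by induction on $n$. It is trivial if $r=t=0$. Otherwise some
terminal has a neighbor, so $n\ge1$. We may make two assumptions.
\begin{itemize}
\item[(a)] If $t\ge2$, then $F$ is a star with no isolated vertices. For we may delete
the isolated vertices of $F$ from $F$ and $G$, and restore them at the end. At least
three terminals remain, so every added vertex still gets three edges.
\item[(b)] Every terminal has the least degree that $(*)$ allows, since we may delete
edges at terminals. Hence, if $|T|\ge2$, the largest degree of a terminal is attained at
least twice: by the endpoints of $e_t$, or by all terminals if $t=0$.
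\end{itemize}

\noindent{\bf Case 1.} Suppose $|U|\le1$ and $U\ne T$.

If $U$ is empty, apply induction to $G-w$. If $U=\{u\}$, then by (b) some other terminal
has degree at least $\deg(u)$, so $k\ge\deg(u)$ by (\ref{last}). Apply induction to the
graph $G-w+uv_j$ of Lemma~\ref{split}, in which every terminal has the same degree as in
$G$. If the resulting subdivision uses the edge $uv_j$, replace it by the path $uwv_j$.

\medskip
In the remaining cases, $|U|\ge2$ or $U=T$.

\medskip
\noindent{\bf Case 2.} Suppose $U$ is an edge of $F$, or $r=0$.

Then $t\ge1$, and hence $|U|\ge2$. Write $e_j=cx_j$ for $1\le j\le t$. We have
$U\subseteq\{c,x_1,\ldots,x_t\}$, because when $r=0$ all other terminals have degree 0
by (b). Let $i$ be the least index with $x_i\in U$. Remove $e_i$ from the list of edges,
so that each later edge moves down one place. This lowers the degree required of each of
$c,x_i,\ldots,x_t$ by at least one, and no other terminal is adjacent to $w$. Thus $(*)$
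holds for $F-e_i$ in $G-w$.

If $c\in U$, apply induction to $G-w$ and $F-e_i$, and add the path $cwx_i$ to represent
$e_i$.

If $c\notin U$, then $U$ is not an edge of $F$, so $r=0$. Also $k\ge\deg(c)\ge t$ by
(\ref{last}). Promote $w$ and put $cw$ at the end of the shortened list, in place $t$.
Then $(*)$ holds, and induction gives a subdivision of $F-e_i+cw$, in which $x_i$ is
isolated and $w$ is a leaf. Adding the edge $wx_i$ gives a subdivision of $F$.

\medskip
\noindent{\bf Case 3.} Suppose $U$ is not an edge of $F$, and $r\ge1$.

Promote $w$, and let $F'$ be $F$ with $w$ added as an isolated vertex. Every old
terminal loses at most one neighbor, and $k\ge r-1$ by (\ref{last}). Thus $(*)$ holds
for $F'$ with $r-1$ in place of $r$.

If $|U|\ge3$ or $U=T$, take the $(r-1)$-extension of $F'$ given by induction, and
restore $\min\{3,|T|\}$ of the edges between $w$ and $U$. This gives an $r$-extension of
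$F$, with $w$ as the first added vertex.

Otherwise $|U|=2<|T|$. Some terminal $c\notin U$ lies on every edge of $F$. This is
clear if $t\le1$, since $U$ is not an edge of $F$. If $t\ge2$, take the center of the
star: by (a), every pair of terminals containing it is an edge of $F$. By (\ref{last}),
\[
k\ge\deg(c)\ge r+t=(r-1)+(t+1),
\]
and $c$ loses no neighbor in the promotion. So $(*)$ still holds, with $r-1$ in place of
$r$, after adding $e_{t+1}=cw$ to $F'$. Take the $(r-1)$-extension of $F'+cw$ given by
induction, and restore the two edges between $w$ and $U$. This gives an $r$-extension of
$F$ in which the first added vertex $w$ is joined to the three vertices of $U\cup\{c\}$.
\qed

\section{Remarks}

The degree hypothesis in Theorem~\ref{main} was used only for the last vertex of the
greedy ordering. Such an ordering can begin with any clique. Hence it is enough to
assume that the vertices of degree less than $d$ form a clique that is not the whole
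graph. The proof also finds the subdivision in polynomial time, since each step removes
one non-terminal and makes one recursive call.

Like the original proof, ours does not prescribe which maximal 3-degenerate graph is
found. Diwan~\cite{Di} conjectured that any planar one of order $d+1$ can be prescribed,
and proved this for the cubes of the paths on six and seven vertices. We do not address
that conjecture or those two cases. It would be interesting to know whether the choices
in Case~3 can be made so that the resulting graph is always planar.

\end{document}
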